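\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\def\eps{\epsilon}
\def\D{\mathcal{D}}
\def\B{\mathcal{B}}
\def\J{\mathcal{J}}
\def\YES{\mathcal{YES}}
\def\NO{\mathcal{NO}}
\def\E{\mathbf{E}}
\def\Var{\mathbf{Var}}
\def\dist{\mathsf{dist}}
\def\diff{\mathsf{diff}}
\def\oX{\overline{X}}
\newcommand{\alg}[1]{\textup{\textbf{#1}}}

\title{The Query Complexity of Distribution-free Junta Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the number of queries needed to test $k$-juntas in the distribution-free model, for all $k\ge2$ and $0<\eps\le 1/4$. For $\eps\ge 2^{-k/2}$ the answer is
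\[
\Theta\left(k\log k+\frac{k}{\eps\log\log(1/\eps)}\right).
\]
As $\eps$ decreases further, the coefficient of $1/\eps$ falls, and it is constant from $\eps=2^{-k}$ on. The upper bound improves the $\tilde O(k^2)/\eps$ bound of Liu, Chen, Servedio, Sheng and Xie and the $O((k/\eps)\log(k/\eps))$ bound of Bshouty. For $\eps=o(1/\log k)$ it also improves Blais's $O(k\log k+k/\eps)$ bound for the uniform distribution. The lower bound holds for all adaptive testers. Our tester has two-sided error, and we show that no one-sided tester achieves the same bound.
\end{abstract}

\section{Introduction}

A property tester for a class of Boolean functions inspects a function $f:\{0,1\}^n\to\{0,1\}$ at a few points and decides whether $f$ belongs to the class or is $\eps$-far from it \cite{BLR93,RS96,GGR98}. A basic example is the class of \emph{$k$-juntas}, the functions with at most $k$ relevant variables. Fischer et al.\ \cite{FKRSS04} showed that juntas can be tested with a number of queries that does not depend on $n$.

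When distance is measured under the uniform distribution, Blais \cite{Bla09} gave an adaptive tester with $O(k\log k+k/\eps)$ queries. Sa\u{g}lam \cite{Sag18}, improving on Chockler and Gutfreund \cite{CG04}, proved that $\Omega(k\log k)$ queries are needed. Bshouty and Haddad \cite{BH26} recently gave a tester with $O(k2^k+1/\eps)$ queries, which is optimal for $\eps\le 1/(k2^k)$.

\medskip\noindent{\bf Distribution-free property testing.}
In the model of Goldreich, Goldwasser and Ron \cite{GGR98}, distance is measured under an unknown distribution $\D$. The tester may query $f$ and may draw labeled samples from $\D$, and it pays for both. A tester in this model is in particular a tester for the uniform distribution.

\medskip\noindent{\bf Prior results on distribution-free junta testing.}
The self-correction method of Halevy and Kushilevitz \cite{HK07} gives a tester with $O(2^k/\eps)$ queries. The first polynomial bound is due to Liu, Chen, Servedio, Sheng and Xie \cite{LCSSX18}. They gave a one-sided adaptive tester with $\tilde O(k^2)/\eps$ queries, and proved that non-adaptive testers need $\Omega(2^{k/3})$ queries. Bshouty \cite{Bsh19} gave a two-sided tester with $O((k/\eps)\log(k/\eps))$ queries, and Zhang \cite{Zha} gave a one-sided tester with $O(k^2\log k+k/\eps)$ queries. The best adaptive lower bound that we know of is $\Omega(k\log k+1/\eps)$, inherited from the uniform model.

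These results settle the case of constant $\eps$. In general they leave a gap as large as a factor of $k$. All of these testers pay at least $k/\eps$, the cost of waiting $1/\eps$ samples for each of $k$ variables, and it is natural to ask whether that cost is inherent.

\subsection{Our results}

Throughout, $k\ge2$ and $0<\eps\le1/4$, logarithms are in base $2$, and query complexity is the worst case over $n$. Put
\[
L=\log(1/\eps),\qquad \kappa=\max\{2,\;k-L\},\qquad \mu=\min\{\kappa,L\}.
\]

\begin{theorem}[Upper bound]\label{thm:upper}
There is an adaptive distribution-free algorithm that $\eps$-tests $k$-juntas with
\[
O\left(k\log k+\frac{\kappa}{\eps\log\mu}\right)
\]
queries.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
Every distribution-free algorithm that $\eps$-tests $k$-juntas, even an adaptive one with two-sided error, has query complexity
\[
\Omega\left(k\log k+\frac{\kappa}{\eps\log\mu}\right).
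\]
\end{theorem}

The optimal query complexity is therefore
\[
\begin{array}{ll}
\Theta\Big(k\log k+\dfrac{k}{\eps\log\log(1/\eps)}\Big)&\text{if }\eps\ge2^{-k/2},\\[2.2ex]
\Theta\Big(\dfrac{\kappa}{\eps\log\kappa}\Big)&\text{if }2^{-k}\le\eps\le2^{-k/2},\\[2.2ex]
\Theta(1/\eps)&\text{if }\eps\le2^{-k}.
\end{array}
\]
At $\eps=1/k$, for example, it is $\Theta(k^2/\log\log k)$. Unlike the testers of \cite{Bla09,LCSSX18,Zha}, ours may reject a junta. This cannot be avoided.

\begin{theorem}[One-sided error]\label{thm:onesided}
Every one-sided distribution-free algorithm that $\eps$-tests $k$-juntas has query complexity $\Omega(k\log k+\kappa/\eps)$.
\end{theorem}

\subsection{Ideas and techniques}

\noindent{\bf The algorithm.}
We start from the framework of \cite{Bla09,LCSSX18,Bsh19}. The variables are hashed into blocks, and relevant blocks are found by binary search. As in \cite{Bsh19}, a sample is useful when $f$ changes after zeroing the variables outside the known blocks. As in \cite{LCSSX18,Bsh19}, the dependence of $f$ within the known blocks is checked with random masks that avoid one hidden variable per block. The cost of these masks was reduced in \cite{BH26,Zha} by pairwise independence. We use only a constant number of masks.

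Our search stops after about $k/(\eps t)$ samples, where $t=\Theta(\log\mu)$. At that point some important variables may still be unknown. We show that the search can be arranged so that, on most samples, the effect of the unknown variables is described by a function of at most $t$ of them. We then estimate how many unknown variables there are, without finding them all. For this we use the polynomial method for support size \cite{VV11,WY19,FH24,Wan26}.

\medskip\noindent{\bf The lower bound.}
Most variables form an address, and the others are hidden. A small fraction of the addresses are active. At an active address the function is built from three threshold gates on random lists of hidden variables. (Address functions were used to relate junta testing to support size in \cite{ABRW16}.) The lists have lengths about $\log\mu$, $L$ and $L+\log\kappa$, and the gates are increasingly tolerant to flipping bits.

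A sample labeled $1$ gives away the shortest list and usually nothing more. An active sample labeled $0$ would give away the second list, but it is hard to tell from an inactive sample. The no-instances modify the function on Hamming balls around the samples, as in \cite{LCSSX18}. To notice the modification, a tester must know a constant fraction of the hidden variables. It learns about $\log\mu$ of them for every $1/\eps$ queries. We handle adaptivity by a union bound over the few moments at which the tester sees something unexpected.

\medskip\noindent{\bf Organization.}
Section~\ref{sec:prelim} gives definitions and the known results that we use. Section~\ref{sec:count} presents the counting test. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}, and Section~\ref{sec:lower} proves Theorems~\ref{thm:lower} and~\ref{thm:onesided}.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Notation.}
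For $X\subseteq[n]$ let $\oX=[n]\setminus X$, and let $x_X$ be the projection of $x$ to $X$. For strings $u,w$ with the same index set, $u_Y\circ w$ is the string that agrees with $u$ on $Y$ and with $w$ elsewhere, and $\diff(u,w)$ is the set of coordinates where $u$ and $w$ differ. The Hamming weight of $u$ is $|u|$. We write $x\leftarrow\D$ for a draw from a distribution and $x\leftarrow S$ for a uniform element of a set. Let $\dist_\D(f,g)=\Pr_{x\leftarrow\D}[f(x)\ne g(x)]$. Without a subscript, distance is under the uniform distribution.

\medskip\noindent{\bf Distribution-free property testing.}
A tester has access to values $f(x)$ at points of its choice and to independent samples $(x,f(x))$ with $x\leftarrow\D$. With probability at least $2/3$ it must accept if $f$ is a $k$-junta, and reject if $\dist_\D(f,g)\ge\eps$ for every $k$-junta $g$. It is \emph{one-sided} if it never rejects a $k$-junta. Its query complexity is the worst-case number of queries plus samples.

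\medskip\noindent{\bf Juntas and literals.}
A \emph{literal} is a variable or its negation. A \emph{distinguishing pair} for $B\subseteq[n]$ is a pair $(u,v)$ with $f(u)\ne f(v)$ and $\diff(u,v)\subseteq B$. It shows that $B$ contains a relevant variable. We use two known theorems.

\begin{theorem}[\cite{Bla09}; see {\cite[Section 2]{LCSSX18}}]\label{thm:blais}
There is an algorithm $\alg{UniformJunta}(g,j,\gamma)$ with $O(j/\gamma+j\log(j+1))$ queries that rejects with probability at least $2/3$ if $\dist(g,h)\ge\gamma$ for all $j$-juntas $h$. Whenever it rejects, it outputs $j+1$ disjoint sets and a distinguishing pair of $g$ for each.
\end{theorem}

\begin{theorem}[\cite{Sag18}, via the reduction of \cite{BBM12}]\label{thm:saglam}
For $\eps\le1/4$, testing $k$-juntas under the uniform distribution requires $\Omega(k\log k)$ queries.
\end{theorem}

If $h$ depends on at most $s$ variables, then its degree over $\mathbb F_2$ is at most $s$. So for all strings $y,v_1,\dots,v_{s+1}$,
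\begin{equation}\label{eq:deriv}
\bigoplus_{S\subseteq[s+1]}h\Big(y\oplus\bigoplus_{j\in S}v_j\Big)=0.
\end{equation}
This identity underlies low-degree testing \cite{AKKLR05} and the local correction of juntas \cite{AW12}.

\medskip\noindent{\bf Binary search.}
A \emph{labeling} is a map $\sigma:[n]\to\{0,1\}^b$. Its \emph{blocks} are its nonempty level sets. Given $u,v$ with $f(u)\ne f(v)$, the procedure \alg{Search} does the following for $j=1,\dots,b$. It forms $u'$ from $u$ by flipping those $i\in\diff(u,v)$ for which the $j$-th bit of $\sigma(i)$ is $0$. If $f(u')\ne f(u)$ it replaces $v$ by $u'$, and otherwise it replaces $u$ by $u'$. The set $\diff(u,v)$ never grows, and at the end it lies in a single block. Thus $b$ queries produce a block with a distinguishing pair, and this block contains a relevant variable from the original set $\diff(u,v)$.

\section{Warmup: A tester for the support of a random set}\label{sec:count}

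Testing whether a distribution has support size at most $K$ takes $\Theta(K/(\eps\log K))$ samples. This was proved by Wang \cite{Wan26}, improving on Ferreira Pinto Jr.\ and Harms \cite{FH24}. We need a variant in which each sample is a small set. As in \cite{WY19,FH24}, we use a linear statistic built from a Chebyshev polynomial.

\begin{lemma}\label{lem:count}
Let $K$ be at least a sufficiently large constant, and let $1\le t\le(\log K)/100$ and $0\le\ell\le K$ be integers. Let $V$ be a random subset of a finite set with $|V|\le2t$, and put $p_i=\Pr[i\in V]$. There is an algorithm \alg{Count} that uses $O(K/(\eps t))$ independent copies of $V$ and, with probability at least $0.95$,
\begin{itemize}
\item[(i)] accepts if $\E|V|\le\eps t$ and at most $\ell$ of the $p_i$ are nonzero;
\item[(ii)] rejects if $\E|V|\ge4\eps t$, or if $\sum_{i\notin J}p_i\ge\eps/8$ for every set $J$ with $|J|\le\ell$.
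\end{itemize}
\end{lemma}

\begin{claim}\label{cl:poly}
For each integer $d\ge2$ there is a polynomial $R(\theta)=\sum_{j=1}^dc_j\theta^j$ with $\sum_j|c_j|\le6^d$ such that
\[
0\le1-R(\theta)\le\frac{1-\theta}{1+d^2\theta/10}\qquad\text{for all }\theta\in[0,1].
\]
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:count} assuming Claim~\ref{cl:poly}]
Let $d=2t$, $h=\lceil60K/(\eps t^2)\rceil$ and $m=dh$. Draw $m$ copies of $V$ in $d$ batches of size $h$. Let $U_j$ be the union of the sets in batch $j$, and put
\[
Z=\sum_{j=1}^dc_j\,|U_1\cap\dots\cap U_j|.
\]
\alg{Count} rejects if the sizes of the $m$ sets sum to more than $2\eps tm$, if $|U_1\cup\dots\cup U_d|>\ell$, or if $Z>\ell+K^{2/3}$. Otherwise it accepts. Below, $o(1)$ refers to $K\to\infty$.

The variance of the sum of the sizes is at most $2t$ times its mean, and $\eps tm\ge120K$. By Chebyshev's inequality, with probability $1-o(1)$ the first condition fails if $\E|V|\le\eps t$ and holds if $\E|V|\ge4\eps t$. So from now on assume $\E|V|\le4\eps t$.

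Replacing one copy $V$ by the empty set changes $Z$ by at most $6^d|V|$. The Efron--Stein inequality gives
\[
\Var[Z]\le36^d\,m\,\E|V|^2=O(36^{2t}tK)=O(K^{1.2}).
\]
Hence $|Z-\E Z|\le K^{2/3}$ with probability $1-o(1)$. Also $\E Z=\sum_iR(\theta_i)$, where $\theta_i=1-(1-p_i)^h$. Since $R(0)=0$ and $R\le1$ on $[0,1]$, part (i) follows.

For part (ii), put $u_i=d^2hp_i/10$. Since $\theta_i\ge hp_i(1-\theta_i)$, Claim~\ref{cl:poly} gives $R(\theta_i)\ge u_i/(1+u_i)$. Order the elements so that $u_1\ge u_2\ge\cdots$, and let $u^*=u_{\ell+1}$. The hypothesis gives $\sum_{i>\ell}u_i\ge3K$. If $u^*\le K^{1/4}$, then
\[
\E Z\ge\frac{\ell u^*+3K}{1+u^*}=\ell+\frac{3K-\ell}{1+u^*}\ge\ell+K^{3/4},
\]
so the third condition holds with probability $1-o(1)$. If $u^*>K^{1/4}$, then $mp_i\ge5K^{1/4}/t$ for all $i\le\ell+1$. All of these elements appear with probability at least $1-(K+1)e^{-5K^{1/4}/t}=1-o(1)$, and then the second condition holds.
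\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:poly}]
Let $T_d$ be the Chebyshev polynomial of degree $d$. Write $\theta=\sin^2\varphi$ with $\varphi\in[0,\pi/2]$, and consider the Fej\'er kernel
\[
\Phi(\theta)=\frac{1-T_d(1-2\theta)}{2d^2\theta}=\left(\frac{\sin d\varphi}{d\sin\varphi}\right)^2=1-\frac{2}{d^2}\sum_{a,a'\in[d]}\sin^2\big((a-a')\varphi\big).
\]
It is a polynomial in $\theta$ of degree $d-1$ with $\Phi(0)=1$. Set $R=1-(1-\theta)\Phi$. The coefficients of $T_d(1-2\theta)$ alternate in sign, so their absolute values sum to $T_d(3)\le6^d$. This gives the bound on the $c_j$.

It remains to show $\Phi\le1/(1+d^2\theta/10)$. If $d\varphi\le\pi/2$, then $\sin y\ge2y/\pi$ on $[0,\pi/2]$ gives
\[
1-\Phi\ge\frac{8\varphi^2}{\pi^2}\cdot\frac{d^2-1}{6}\ge\frac{d^2\theta}{10},
\]
which suffices. Otherwise $d^2\theta\ge d^2\sin^2(\pi/(2d))\ge2$, and $\Phi\le1/(d^2\theta)\le1/(1+d^2\theta/2)$.
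\end{proof}

\section{Proof of Theorem~\ref{thm:upper}: An optimal tester}\label{sec:upper}

The algorithm keeps a collection $\B$ of blocks, each with a distinguishing pair. We always write $X$ for their union. The \emph{section} of $x\in\{0,1\}^n$ is the function $g_x:\{0,1\}^{\oX}\to\{0,1\}$ obtained from $f$ by fixing the variables in $X$ to $x_X$. We call $x$ \emph{flagged} if $f(x)\ne f(x_X\circ0)$. Queries and distinguishing pairs for $g_x$ are also queries and distinguishing pairs for $f$.

\subsection{Intuition}

Suppose that $f$ is a $k$-junta and that we search for new blocks using about $k/(\eps t)$ samples. At a typical moment, a sample then yields about $\eps t$ new blocks on average. So only about an $\eps$ fraction of the samples yield more than $t$ new blocks. For the other flagged samples, the section is very close to a $t$-junta. We can check this, and Lemma~\ref{lem:count} can then check that these small juntas use few variables in total.

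This is not yet sound, because $\D$ may sit on the rare points where a section disagrees with the nearby $t$-junta. Such a point need not be flagged, and exposing it takes about $2^t$ queries. During the search we can afford these queries on only a $2^{-t}$ fraction of the samples. On the other hand, if the section is within $2^{-\Theta(s)}$ of the $t$-junta, then an exposed point yields $s$ new blocks. The choice $s=t2^t$ makes up for the lower sampling rate. This accuracy costs $2^{O(s)}$ queries per new block, which is affordable when $s$ is small compared with $\log(1/\eps)$. This is the source of the double logarithm.

Finally, when $\eps$ is very small, a separate first stage finds $L$ blocks with $O(k\log k+1/\eps)$ queries, or else shows that flagged samples are rare. In the first case at most $\kappa$ blocks remain.

\subsection{Description of the main algorithm and the proof of correctness}

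Fix a sufficiently large constant $C_0\ge2^{100}$, and set
\begin{gather*}
K=\lceil C_0\kappa\rceil,\qquad t=\max\{1,\lfloor(\log\mu)/100\rfloor\},\qquad s=t2^t,\qquad \eta=2^{-s-2t-2},\\
\delta=10^{-6},\qquad b=\lceil2\log(k+K)\rceil+7.
\end{gather*}
Then $b=O(\log k)$ and $t\le(\log K)/100$. Since $s\le4^t\le4L^{1/50}$, we also have
\begin{equation}\label{eq:params}
2^{O(s)}=O\big(1/(\eps t)\big)\qquad\text{and}\qquad s^2\le K.
\end{equation}
The algorithm begins by drawing a uniformly random labeling $\sigma:[n]\to\{0,1\}^b$. \alg{Search} uses $\sigma$ unless another labeling is specified.

There are three subroutines, and none of them changes $\B$. In the first two, $Y\subseteq\oX$ is the union of the blocks found so far in the current call, and is initially empty.

\medskip\noindent{\bf Subroutine} $\alg{List}(x,\sigma^*)$, where $\sigma^*$ is $\sigma$ or a refinement of it. If $x$ is not flagged, return the empty set. Otherwise repeat the following trial $(t+1)2^{2t+2}$ times, stopping early if $t+1$ blocks have been found.
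\begin{itemize}
\item[] Draw $u,w\leftarrow\{0,1\}^{\oX}$. If $g_x(u)\ne g_x(u_Y\circ w)$, run \alg{Search} with $\sigma^*$ on this pair and add the resulting block to $Y$.
\end{itemize}
Return the set of blocks found. The call \emph{overflows} if there are $t+1$ of them.

\medskip\noindent{\bf Subroutine} $\alg{Chase}(x)$. Let $y=x_{\oX}$. Repeat the following trial $2^{t+4}s$ times. Stop early if $s$ blocks have been found, or if the first $2^{t+3}$ trials find none.
\begin{enumerate}
\item Draw $w\leftarrow\{0,1\}^{\oX}$ and put $y'=y_Y\circ w$.
\item If $Y\ne\emptyset$, draw $v_1,\dots,v_{s+1}$ independently and uniformly from the strings in $\{0,1\}^{\oX}$ that vanish outside $Y$. Reject if $\bigoplus_{S\subseteq[s+1]}g_x(y'\oplus\bigoplus_{j\in S}v_j)\ne0$.
\item If $g_x(y')\ne g_x(y)$, run \alg{Search} on this pair and add the resulting block to $Y$.
\end{enumerate}
Return the set of blocks found. The call \emph{overflows} if there are $s$ of them.

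\medskip\noindent{\bf Subroutine} $\alg{LocalTest}(x,z)$, where $z\in\{0,1\}^n$ vanishes outside $X$. The terms ``short run'' and ``long run'' and the labeling $\sigma^*$ are defined in the main algorithm.
\begin{enumerate}
\item Reject if $f(x)\ne f(x\oplus z)$ or $f(x_X\circ0)\ne f((x\oplus z)_X\circ0)$.
\item In a short run, reject if $x$ is flagged, and otherwise return.
\item If $x$ is flagged, reject in each of the following cases: $\alg{UniformJunta}(g_x,t,\eta/2)$ rejects; $g_x$ and $g_{x\oplus z}$ differ on one of $4/\eta$ uniformly random points; $\alg{List}(x,\sigma^*)$ overflows.
\item Reject if $\alg{Chase}(x\oplus z)$ rejects or overflows.
\end{enumerate}

\noindent{\bf Algorithm} \alg{OptimalDJunta}. Start with $\B=\emptyset$. Reject at once if $|\B|$ exceeds $k$, or if \alg{Chase} or \alg{LocalTest} rejects.
\begin{description}
\item[Stage 1.] Let $m_1=\lceil200/(\delta\eps)\rceil$. Draw $N_1\leftarrow\{0,\dots,m_1-1\}$ and perform $N_1$ rounds, each as follows.
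\begin{itemize}
\item[(a)] Draw $x\leftarrow\D$ and $u,w\leftarrow\{0,1\}^n$. If $f$ differs on one of the pairs $(x,\,x_X\circ0)$ and $(u,\,u_X\circ w)$, call the first such pair $(y,y')$ and go to (b). Otherwise the round ends.
\item[(b)] Draw $\lceil\log(200k)\rceil$ fresh uniform strings $w$. If $f(v)\ne f(v_X\circ w)$ for one of them and some $v\in\{y,y'\}$, run \alg{Search} on one such pair, add the block to $\B$, and do (b) again. Otherwise the round ends.
\end{itemize}
The run is \emph{short} if $|\B|<L$ at the end of this stage, and \emph{long} otherwise.

\item[Stage 2 (long runs only).] Let $m_2=\lceil100K/(\delta\eps t)\rceil$. Draw $N_2\leftarrow\{0,\dots,m_2-1\}$ and perform $N_2$ rounds, each as follows. Draw $x\leftarrow\D$.
\begin{itemize}
\item[(a)] If $x$ is flagged, run \alg{Search} on $(x,\,x_X\circ0)$, run $\alg{List}(x,\sigma)$, and run $\alg{UniformJunta}(g_x,t,\eta/2)$. If the last call rejects, run \alg{Search} on each of its $t+1$ pairs.
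\item[(b)] With probability $2^{-t}$, independently of $x$, run $\alg{Chase}(x)$.
\end{itemize}
At the end of the round, add all blocks found in it to $\B$.

\item[Stage 3.] For $B\in\B$, let $f_B$ be the function on $\{0,1\}^B$ obtained by fixing the other variables as in the distinguishing pair for $B$. Reject if one of three runs of $\alg{UniformJunta}(f_B,1,1/20)$ rejects, or if $f_B$ takes the same value on a random string and its complement.

Then generate $20$ independent \emph{masks} $z$, each vanishing outside $X$. To define $z_B$, draw $v\leftarrow\{0,1\}^B$ and take the majority of $f_B(y)\oplus f_B(y\oplus v)$ over $\Theta(\log k)$ uniform strings $y$. Set $z_B=v$ if the majority is $0$, and let $z_B$ be the complement of $v$ otherwise.

\item[Stage 4.] Draw a fresh uniform labeling $\sigma':[n]\to\{0,1\}^b$. Let $\sigma^*(i)$ be $\sigma(i)$ followed by $\sigma'(i)$. For each mask $z$, run $\alg{LocalTest}(x,z)$ on $\lceil50/\eps\rceil$ fresh samples $x\leftarrow\D$.

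\item[Stage 5 (long runs only).] Run \alg{Count} with parameters $K$, $t$ and $\ell=k-|\B|$ on the random set $V=\alg{List}(x,\sigma^*)$, where $x\leftarrow\D$. Reject if it rejects.
\end{description}
If it has not rejected, the algorithm accepts. In a long run $\ell\le k-L\le K$, and $|V|\le t+1\le2t$, so Lemma~\ref{lem:count} applies in Stage 5.

\begin{lemma}\label{lem:complete}
There is an absolute constant $C_1$ such that, if $f$ is a $k$-junta, then with probability at least $2/3$ the algorithm accepts using at most $C_1(k\log k+K/(\eps t))$ queries.
\end{lemma}

\begin{lemma}\label{lem:sound}
If $f$ is $\eps$-far from every $k$-junta under $\D$, then the algorithm rejects with probability at least $2/3$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper} assuming Lemmas~\ref{lem:complete} and~\ref{lem:sound}]
Run the algorithm, and reject if it is about to exceed the budget in Lemma~\ref{lem:complete}. Both lemmas remain true, and $K/t=O(\kappa/\log\mu)$.
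\end{proof}

\subsection{Proof of Lemma~\ref{lem:complete}}

Let $f$ be a $k$-junta. With probability at least $1-k^22^{-b}\ge0.99$, its relevant variables receive distinct labels under $\sigma$. Fix such a $\sigma$. Every block returned by \alg{Search} then contains exactly one relevant variable, so $|\B|\le k$ throughout. \alg{Chase} never rejects, by \eqref{eq:deriv}, because $Y$ contains fewer than $s$ relevant variables.

\medskip\noindent{\bf Stage 1.}
Let $\beta(X)$ be the probability that a sample is flagged, and let $\Delta(X)=\Pr_{u,w}[f(u)\ne f(u_X\circ w)]$. Call $X$ \emph{unfinished} if it has fewer than $L$ blocks and $\beta(X)>\delta\eps$.

\begin{claim}\label{cl:stage1}
Stage 1 ends with an unfinished $X$ with probability at most $0.02$.
\end{claim}

\begin{proof}
Imagine that the rounds continue forever. Call a round \emph{productive} if it reaches (b). Such a round adds at least one block, since $y_X=y'_X$ and $f(y)\ne f(y')$. So (b) is executed at most $2k$ times in all. An execution of (b) \emph{errs} if it ends the round although $\Pr_w[f(v)\ne f(v_X\circ w)]>1/2$ for some $v\in\{y,y'\}$. The probability of any error is at most $2k/(200k)=0.01$.

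Suppose that a productive round without error takes $X$, with $j$ blocks, to $X'$, with $j'$ blocks. Then $y$ and $y'$ have the same section $g$ with respect to $X$. The set $X'\setminus X$ contains $j'-j$ relevant variables, so $g$ takes each of the two values $f(y)$ and $f(y')$ with probability at least $p=2^{-(j'-j)-1}$. A uniform $u$ has section $g$ with probability at least $2^{-j}$. Therefore
\begin{equation}\label{eq:delta}
\Delta(X)\ge2^{-j}\cdot2p(1-p)\ge2^{-j'-1}.
\end{equation}

Condition on the sequence of outcomes of the productive rounds, and assume that it contains no error. The number of rounds started from a given $X$ in this sequence is geometric, with mean at most $1/\max\{\beta(X),\Delta(X)\}$. Every unfinished $X$ has a successor. By \eqref{eq:delta}, those whose successor has $j'<L$ blocks contribute at most $\sum_{j'<L}2^{j'+1}\le4/\eps$ rounds in expectation. There is at most one other unfinished $X$, and it contributes at most $1/(\delta\eps)$. The total is at most $2/(\delta\eps)\le m_1/100$. Since $N_1$ is uniform and independent of this process, the claim follows.
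\end{proof}

\noindent{\bf Stage 2.}
Consider a long run. At most $k-L\le K$ relevant blocks are still unknown. Let $\nu(X)$ be the expected number of blocks added by a round of Stage 2 started from $X$. The expectations of $\nu$ over $m_2$ consecutive rounds sum to at most $K$. Since $N_2$ is uniform, Markov's inequality shows that the final $X$ satisfies $\nu(X)\le\delta\eps t$ with probability at least $0.99$.

Fix such an $X$ and let $x\leftarrow\D$. Each procedure in the round finds at most as many blocks as the whole round does, so
\begin{equation}\label{eq:harvest}
\Pr[x\text{ is flagged}]\le\delta\eps t,\qquad \E|\alg{List}(x,\sigma)|\le\delta\eps t,\qquad \E|\alg{Chase}(x)|\le\delta\eps s.
\end{equation}
Hence each of \alg{List} and \alg{Chase} overflows with probability at most $\delta\eps$. When \alg{UniformJunta} rejects, its $t+1$ disjoint sets lead to $t+1$ distinct relevant variables, and so to $t+1$ distinct blocks. Hence the probability that $x$ is flagged and $\alg{UniformJunta}(g_x,t,\eta/2)$ rejects is also at most $\delta\eps$.

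The bounds on \alg{List} hold for $\sigma^*$ as well. To see this, run $\alg{List}(x,\sigma)$ and $\alg{List}(x,\sigma^*)$ with the same strings $u,w$. By induction, the two sets $Y$ contain the same relevant variables. Indeed, the first $b$ steps of the two searches then agree on all relevant variables. After these steps one relevant variable is left, and the remaining steps keep it.

\medskip\noindent{\bf Stages 3--5.}
Each $f_B$ is a literal. So the checks in Stage 3 pass, and every mask $z$ vanishes on all relevant variables. It follows that step 1 of \alg{LocalTest} passes, that $g_{x\oplus z}=g_x$, and that $\alg{Chase}(x\oplus z)$ is distributed as $\alg{Chase}(x)$.

In a short run whose $X$ is not unfinished, each local test rejects with probability at most $\delta\eps$. In a long run with $\nu(X)\le\delta\eps t$, each rejects with probability at most $3\delta\eps$. There are at most $1020/\eps$ local tests, so Stage 4 rejects with probability at most $0.01$. In Stage 5, only the at most $\ell$ blocks that contain a relevant variable outside $X$ can appear in $V$, and $\E|V|\le\eps t$. So \alg{Count} accepts with probability at least $0.95$.

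\medskip\noindent{\bf Number of queries.}
Stage 1 uses $O(1/\eps+k\log k)$ queries, and Stage 3 uses $O(k\log k)$.

A call to \alg{Chase} that finds nothing costs $O(2^t)$, and a flagged sample in Stage 2 always yields a block. So a round of Stage 2 costs $O(1)$ in expectation, plus $2^{O(s)}+O(\log k)$ for each block that it adds. By \eqref{eq:params}, the expected total is $O(K/(\eps t)+K\log k)$.

In a short run, Stage 4 costs $O(1/\eps)$. In a long run with $\nu(X)\le\delta\eps t$, the bounds \eqref{eq:harvest} show that the expected costs of Stages 4 and 5 are
\[
O(1/\eps)\cdot\Big(2^t+\eps s\big(2^{O(s)}+\log k\big)\Big)\qquad\text{and}\qquad O\Big(\frac{K}{\eps t}\Big)\cdot\Big(1+\eps t\big(2^{O(t)}+\log k\big)\Big).
\]
By \eqref{eq:params} and $K=O(k)$, both are $O(k\log k+K/(\eps t))$. By Markov's inequality, a large enough $C_1$ makes the probability of exceeding the budget on these events at most $0.05$. The failure probabilities sum to at most $0.15$, which proves Lemma~\ref{lem:complete}.\qed

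\subsection{Proof of Lemma~\ref{lem:sound}}

We first establish two properties of the subroutines. They hold for every $f$, every $X$ and all labelings.

\begin{claim}\label{cl:subs}
Suppose that $\dist(g_x,h)\le\eta$ for a $t$-junta $h$ whose set of relevant variables is $W$.
\begin{itemize}
\item[(i)] If $x$ is flagged, then with probability at least $1/2$, $\alg{List}(x,\sigma^*)$ overflows or returns blocks that cover $W$.
\item[(ii)] If $f(x)\ne h(x_{\oX})$, then with probability at least $2/3$, $\alg{Chase}(x)$ rejects or overflows.
\end{itemize}
\end{claim}

\begin{proof}
(i) Consider a trial with $W\not\subseteq Y$. There are two assignments to $W$ that differ only outside $Y$ and on which $h$ differs. So $h(u)\ne h(u_Y\circ w)$ with probability at least $2^{-2t}$. Both strings are uniform, so the trial finds a block with probability at least $2^{-2t}-2\eta\ge2^{-2t-1}$. The expected number of trials until $W\subseteq Y$ or the call overflows is at most $(t+1)2^{2t+1}$. Now apply Markov's inequality.

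(ii) In any trial, $h(y')=h(y)$ with probability at least $2^{-t}$. If $Y=\emptyset$, then $y'$ is uniform, so $g_x(y')=h(y')$ except with probability $\eta$. If $Y\ne\emptyset$, then each point queried in step 2 with $S\ne\emptyset$ is uniform. Except with probability $2^{s+1}\eta$, the functions $g_x$ and $h$ agree on all of these points. In that case \eqref{eq:deriv}, applied to $h$, shows that step 2 rejects or $g_x(y')=h(y')$.

Since $h(y)\ne g_x(y)$, each trial therefore rejects or finds a block with probability at least $2^{-t}-2^{s+1}\eta\ge2^{-t-1}$. The first $2^{t+3}$ trials all fail to do so with probability at most $e^{-4}$. By Markov's inequality, $s$ successes take more than $2^{t+4}s$ trials with probability at most $1/8$.
\end{proof}

Now let $f$ be $\eps$-far from every $k$-junta under $\D$. Fix any outcome of $\sigma$ and of Stages 1 and 2 in which the algorithm has not rejected. Thus $|\B|\le k$.

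Suppose that some $f_B$ is at distance more than $1/20$ from every literal. Then it is either $1/20$-far from all $1$-juntas or within $1/20$ of a constant. In both cases Stage 3 rejects with probability at least $0.9$. So assume that each $f_B$ is within $1/20$ of a literal on a variable $i_B$, and let $I=\{i_B:B\in\B\}$.

Each vote $f_B(y)\oplus f_B(y\oplus v)$ equals $v_{i_B}$ with probability at least $0.9$. With a suitable constant in the number of votes, all the majorities are correct with probability at least $0.99$. At a cost of $0.01$ in probability, we may therefore analyze the algorithm with ideal masks. These are independent, and each is uniform among the strings that vanish outside $X\setminus I$. Below, $z$ denotes an ideal mask.

Let $\phi(x)$ be the majority value of $f((x\oplus z)_X\circ0)$ over $z$, with ties broken to $0$. Call $x$ \emph{simple} if there is a $t$-junta $h_x$ on $\{0,1\}^{\oX}$ with
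\begin{equation}\label{eq:simple}
\Pr_z\big[\dist(g_{x\oplus z},h_x)\le\eta\big]>1/2.
\end{equation}
Distinct $t$-juntas are at distance at least $2^{-2t}>2\eta$, so $h_x$ is unique. The distribution of $(x\oplus z)_X$ depends only on $x_I$. Hence \emph{the value $\phi(x)$, the property of being simple, and the function $h_x$ all depend only on $x_I$.}

In a long run, call $x$ \emph{bad} if one of the following holds:
\begin{itemize}
\item[(B1)] $f(x_X\circ0)\ne\phi(x)$;
\item[(B2)] $x$ is simple and $f(x)\ne h_x(x_{\oX})$;
\item[(B3)] $x$ is flagged, and either $x$ is not simple or $\dist(g_x,h_x)>\eta$.
\end{itemize}
In a short run, call $x$ bad if it is flagged or satisfies (B1).

\begin{claim}\label{cl:bad}
If the bad points have mass at least $\eps/2$ under $\D$, then Stage 4 rejects with probability at least $0.95$.
\end{claim}

\begin{proof}
Fix $\sigma^*$. We first show that for each bad $x$, $\alg{LocalTest}(x,z)$ rejects with probability at least $1/3$ over $z$ and its own coins. In case (B1), step 1 rejects with probability at least $1/2$. In a short run, a flagged $x$ is always rejected.

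In case (B2), with probability more than $1/2$ we have $\dist(g_{x\oplus z},h_x)\le\eta$. If step 1 then passes, we have $f(x\oplus z)=f(x)\ne h_x((x\oplus z)_{\oX})$. By Claim~\ref{cl:subs}(ii), step 4 rejects with probability at least $2/3$.

In case (B3), if $g_x$ is $\eta/2$-far from all $t$-juntas, then \alg{UniformJunta} rejects with probability at least $2/3$. Otherwise $\dist(g_x,h)<\eta/2$ for some $t$-junta $h$. By (B3), this $h$ does not satisfy \eqref{eq:simple}. So $\dist(g_x,g_{x\oplus z})>\eta/2$ with probability at least $1/2$, and step 3 then detects a difference with probability at least $1-e^{-2}$.

Let $\rho(z)$ be the probability that the local test with mask $z$ rejects a sample conditioned to be bad. We have shown $\E\rho\ge1/3$, so $\Pr[\rho\ge1/6]\ge1/5$. Except with probability $(4/5)^{20}$, one of the masks has $\rho\ge1/6$. Its tests all pass with probability at most $(1-\eps/12)^{50/\eps}\le e^{-4}$.
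\end{proof}

In a short run, every point that is not bad satisfies $f(x)=\phi(x)$. Since $\phi$ is a $k$-junta, the bad points have mass at least $\eps$, and we are done. It remains to treat a long run in which the bad points have mass less than $\eps/2$.

If $x$ is flagged and not bad, let $W(x)$ be the set of relevant variables of $h_x$. Otherwise let $W(x)=\emptyset$. Write $W=W(x)$ for $x\leftarrow\D$. This random set does not depend on $\sigma'$.

\begin{claim}\label{cl:tail}
For every $J\subseteq\oX$ with $|J|\le\ell$ we have $\Pr[W\not\subseteq J]\ge\eps/2$.
\end{claim}

\begin{proof}
Define $F(x)=h_x(x_{\oX})$ if $x$ is simple and all relevant variables of $h_x$ lie in $J$. Otherwise define $F(x)=\phi(x)$. Then $F$ depends only on $I\cup J$, so it is a $k$-junta.

Suppose that $x$ is not bad and $W(x)\subseteq J$. In the first case of the definition, $F(x)=f(x)$ because (B2) fails. In the second case $x$ cannot be flagged, because (B3) fails and $W(x)\subseteq J$. So $f(x)=f(x_X\circ0)=\phi(x)=F(x)$. It follows that $\eps\le\dist_\D(f,F)\le\eps/2+\Pr[W\not\subseteq J]$.
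\end{proof}

\begin{claim}\label{cl:hash}
With probability at least $0.99$ over $\sigma'$, every family $\J$ of at most $\ell$ blocks of $\sigma^*$ satisfies
\[
\Pr\Big[W\not\subseteq\bigcup\J\Big]\ge\frac\eps2-\frac{\E|W|}{\sqrt K}.
\]
\end{claim}

\begin{proof}
Let $p_i=\Pr[i\in W]$. For a block $P$ of $\sigma^*$, let $e(P)=\sum_{i\in P}p_i-\max_{i\in P}p_i$. Then $e(P)^2\le\sum_{i,j\in P,\,i\ne j}p_ip_j$. Two variables share a block with probability at most $2^{-b}$. By Markov's inequality, with probability at least $0.99$,
\[
\sum_Pe(P)^2\le100\cdot2^{-b}(\E|W|)^2\le(\E|W|)^2/K^2.
\]
We may assume that the blocks of $\J$ lie in $\oX$. Form $J$ by taking a variable of largest $p_i$ from each of them. By the Cauchy--Schwarz inequality,
\[
\Pr\Big[W\subseteq\bigcup\J\ \text{ and }\ W\not\subseteq J\Big]\le\sum_{P\in\J}e(P)\le\frac{\E|W|}{\sqrt K}.
\]
Now apply Claim~\ref{cl:tail}.
\end{proof}

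Fix $\sigma'$ as in Claim~\ref{cl:hash}, and let $V=\alg{List}(x,\sigma^*)$ with $x\leftarrow\D$. If \alg{List} overflows with probability at least $\eps/16$, then Stage 4 rejects with probability at least $1-e^{-60}$. If $\E|V|\ge4\eps t$, then Stage 5 rejects with probability at least $0.95$. Assume that neither holds.

By Claim~\ref{cl:subs}(i), $\Pr[W\ne\emptyset]\le2\Pr[V\ne\emptyset]$. Hence $\E|W|\le2t\,\E|V|\le8\eps t^2\le\eps\sqrt K/8$. By Claims~\ref{cl:hash} and~\ref{cl:subs}(i), every family $\J$ of at most $\ell$ blocks satisfies
\[
\sum_{P\notin\J}\Pr[P\in V]\ge\Pr[V\not\subseteq\J]\ge\frac12\cdot\frac{3\eps}8-\frac{\eps}{16}=\frac\eps8.
\]
By Lemma~\ref{lem:count}, Stage 5 rejects with probability at least $0.95$. In every case the algorithm rejects with probability at least $0.9$, which proves Lemma~\ref{lem:sound}.\qed

\section{Proof of Theorem~\ref{thm:lower}: A matching adaptive lower bound}\label{sec:lower}

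The parameters of Section~\ref{sec:upper} are not used here, and we reuse their letters. A \emph{$q$-query algorithm} draws $q$ samples and then makes $q$ adaptive queries. This is at least as powerful as using $q$ in total.

We first note that $\Omega(1/\eps)$ queries are always needed. Take $n$ large, and let $S$ consist of $m=\lceil100(2^k+k\log n)\rceil$ independent uniform points. Let $g$ be random on $S$ and $0$ elsewhere. Let $\D$ draw a uniform point of $S$ with probability $3\eps$, and a uniform point of $\{0,1\}^n$ otherwise. A fixed junta disagrees with $g$ on less than a third of $m$ distinct points with probability at most $e^{-m/18}$, and there are at most $n^k2^{2^k}$ juntas. So $g$ is $\eps$-far from all $k$-juntas with probability tending to $1$ as $n$ grows. A $q$-query algorithm distinguishes this input from the zero function under the uniform distribution with advantage at most $3\eps q+2qm/2^n$. Hence $q=\Omega(1/\eps)$.

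This bound and Theorem~\ref{thm:saglam} prove Theorem~\ref{thm:lower} when $\kappa$ is bounded or $1/\eps<\log k$. So assume that $\kappa$ is large and that
\begin{equation}\label{eq:regime}
1/\eps\ge\log k.
\end{equation}
Then $L\ge\log\log\kappa$, so $\mu$ is large. Below, $o(1)$ refers to $\mu\to\infty$. Set
\begin{gather*}
K=\lfloor\kappa/2\rfloor,\qquad a=k-K,\qquad q=\big\lfloor K/(10^5\eps s_1)\big\rfloor,\qquad\text{where}\\
s_1=\lceil2000\log\mu\rceil,\qquad s_2=\lceil2000L\rceil,\qquad s_3=\lceil2000(L+\log K)\rceil.
\end{gather*}
Since $\kappa=k-L$, we have
\begin{equation}\label{eq:sizes}
2^a\ge2^K/\eps\qquad\text{and}\qquad q\le K/\eps\le K2^k.
\end{equation}
We will define distributions $\YES$ and $\NO$ over pairs consisting of a function and a distribution, and prove two lemmas about them.

\begin{lemma}\label{lem:far}
Every function drawn from $\YES$ is a $k$-junta. With probability $1-o(1)$, a pair $(g,\D)\leftarrow\NO$ has $g$ at distance at least $\eps$ from every $k$-junta under $\D$.
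\end{lemma}

\begin{lemma}\label{lem:indist}
The probabilities that a deterministic $q$-query algorithm accepts a draw from $\YES$ and a draw from $\NO$ differ by at most $0.01+o(1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower} assuming Lemmas~\ref{lem:far} and~\ref{lem:indist}]
By Lemma~\ref{lem:far}, the two acceptance probabilities of a correct tester differ by at least $1/3-o(1)$. This remains true for some fixing of its coins. By Lemma~\ref{lem:indist}, the tester needs more than $q=\Omega(\kappa/(\eps\log\mu))$ queries. Together with Theorem~\ref{thm:saglam}, this proves the theorem.
\end{proof}

\subsection{The $\YES$ and $\NO$ distributions}

A point is a pair $(\alpha,y)$, with an \emph{address} $\alpha\in\{0,1\}^a$ and a string $y\in\{0,1\}^{[K]\times[k]}$. For $\pi\in[k]^K$, let $y_\pi=(y_{j,\pi(j)})_{j\in[K]}\in\{0,1\}^K$. Two strings $y,y'$ are \emph{near} if $|y\oplus y'|\le0.4Kk$. Fix $y$, $\pi$ and $c\in\{0,1\}^K$, and let $y'$ be uniform subject to $y'_\pi=c$. Since $K(k-1)$ bits of $y'$ are uniform, Hoeffding's inequality gives
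\begin{equation}\label{eq:near}
\Pr[y'\text{ is near }y]\le e^{-Kk/100}.
\end{equation}

A \emph{circuit} consists of three independent uniform lists $A_j\in[K]^{s_j}$, for $j=1,2,3$. For $u\in\{0,1\}^K$, the gate $G_j(u)$ is $1$ if at most a $j/10$ fraction of the entries $i$ of $A_j$ have $u_i=1$, and is $0$ otherwise. The circuit has two outputs,
\[
T_0=G_1\wedge\neg G_2\qquad\text{and}\qquad T_1=G_1\wedge(\neg G_2\vee G_3).
\]
Note that $T_0(0)=0$ and $T_1(0)=1$. Also $T_0(u)=T_1(u)$ whenever $G_3(u)=0$, and $T_1(u)=G_1(u)$ unless $G_2(u)=1$ and $G_3(u)=0$.

For fixed $u$, the fraction seen by $G_j$ exceeds $|u|/K$ by $0.05$ or more with probability at most $e^{-s_j/200}$, and the same bound holds for falling short. Comparing $|u|/K$ with $0.15$, $0.25$ and $0.35$ respectively gives
\begin{align}
\Pr[T_0(u)=1]&\le\mu^{-10},\label{eq:g1}\\
\Pr[G_2(u)=1\text{ and }G_3(u)=0]&\le\eps^{10},\label{eq:g2}\\
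\Pr[G_3(u)=1]&\le(\eps/K)^{10}\qquad\text{if }|u|\ge0.35K.\label{eq:g3}
\end{align}

Both $\YES$ and $\NO$ start by drawing $\pi\leftarrow[k]^K$ and $M=K^3$ independent \emph{rooms}. Room $r$ has a uniform address $\alpha_r$, a uniform center $c_r\in\{0,1\}^K$, a circuit with outputs $T^r_0,T^r_1$, and a list $S_r$ of $m=4^k$ independent strings $y$, each uniform subject to $y_\pi=c_r$.

With probability $3\eps$, the distribution $\D$ picks a uniform room $r$ and a uniform entry $y$ of $S_r$, and outputs $(\alpha_r,y)$. Such a sample is \emph{active}. Otherwise $\D$ outputs a uniform point. In both cases the function is $0$ at addresses that belong to no room. If several rooms share an address, the first of them defines the function there.
\begin{itemize}
\item In $\YES$, each room gets a uniform bit $\tau_r$, and $f(\alpha_r,y)=T^r_{\tau_r}(y_\pi\oplus c_r)$.
\item In $\NO$, each entry of each list $S_r$ gets an independent uniform bit. If $y$ is near an entry of $S_r$ whose bit is $0$, then $g(\alpha_r,y)=T^r_0(y_\pi\oplus c_r)$. Otherwise $g(\alpha_r,y)=T^r_1(y_\pi\oplus c_r)$.
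\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
The function $f$ depends only on $\alpha$ and $y_\pi$, which have $k$ bits in total.

In $\NO$, except with probability $M^2/2^a+Mm^2e^{-Kk/100}=o(1)$, the rooms have distinct addresses and no two entries of one list are near. In that case the values of $g$ on the $Mm$ entries are their independent uniform bits. A fixed junta disagrees with fewer than a third of these bits with probability at most $e^{-Mm/18}$. There are at most $n^k2^{2^k}$ juntas, and $n=a+Kk\le k^2$. By a union bound, with probability $1-o(1)$ every $k$-junta is at distance at least $3\eps/3$ from $g$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:indist}}

Fix the algorithm. We compare both cases with the following \emph{ideal experiment}. Draw $\pi$ and $q$ independent \emph{boxes}. Box $i$ has a uniform point $(\alpha^i,y^i)$, a circuit $A^i$, and a \emph{type} $\tau_i$, all independent. The type is $0$ or $1$ with probability $3\eps/2$ each, and $\bot$ otherwise. The algorithm receives the points $(\alpha^i,y^i)$ as its samples. Sample $i$ has label $1$ if $\tau_i=1$, and label $0$ otherwise.

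A query $(\alpha,y)$ is answered by $0$ if $\alpha$ is not the address of a box. Otherwise let $i$ be the first box with address $\alpha$, and let $v=y\oplus y^i$. We call this the query $(i,v)$. Its answer is $T^i_{\tau_i}(v_\pi)$, where $T^i_\bot=0$. The query is \emph{skewed} if
\[
|v|>0.4Kk\qquad\text{and}\qquad|v_\pi|<0.35K.
\]

\begin{lemma}\label{lem:skew}
In the ideal experiment, the algorithm makes a skewed query to a box of type $0$ with probability at most $0.01+o(1)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:indist} assuming Lemma~\ref{lem:skew}]
We couple each of the two real experiments with the ideal one. The boxes of type $0$ or $1$ correspond to the active samples. Assign an independent uniform room to each of them. These rooms are distinct except with probability $(3\eps q)^2/M=o(1)$.

When they are distinct, give the room of box $i$ the address $\alpha^i$, the center $y^i_\pi$ and the circuit $A^i$, and put $y^i$ at a uniform position in its list. In $\YES$ let the bit of the room be $\tau_i$, and in $\NO$ let the bit of that entry be $\tau_i$. Draw all remaining data afresh. This produces the correct conditional distribution of the real instance and its samples.

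Consider the following events, each defined using the samples and queries of the ideal run.
\begin{itemize}
\item[$E_1$:] An active sample shares its address with another sample. By \eqref{eq:sizes}, this has probability at most $3\eps q^2/2^a=o(1)$.
\item[$E_2$:] A sample or query has the address of an unassigned room. This has probability at most $2qM/2^a=o(1)$.
\item[$E_3$:] A sample or query at the address of an assigned room is near one of the $m-1$ freshly drawn entries of its list. By \eqref{eq:near} and \eqref{eq:sizes}, this has probability at most $2qme^{-Kk/100}+\Pr[E_1]=o(1)$.
\item[$E_4$:] Some query $(i,v)$ has $\tau_i=0$, $|v|>0.4Kk$ and $G^i_3(v_\pi)=1$.
\end{itemize}
The ideal run never uses the third list of a box of type $0$. So by \eqref{eq:g3}, the queries with $|v_\pi|\ge0.35K$ contribute at most $q(\eps/K)^{10}=o(1)$ to $\Pr[E_4]$. The other queries in $E_4$ are skewed. By Lemma~\ref{lem:skew}, $\Pr[E_4]\le0.01+o(1)$.

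If neither $E_1$ nor $E_2$ occurs, then the $\YES$ function agrees with all ideal labels and answers. If none of the four events occurs, then so does the $\NO$ function. Indeed, at a box of type $1$, no sample or query is near an entry whose bit is $0$, so $g$ uses $T_1$. At a box of type $0$, it uses $T_0$ when $|v|\le0.4Kk$. When $|v|>0.4Kk$ it uses $T_1$, but then $G_3=0$ and so $T_1=T_0$. The lemma follows.
\end{proof}

It remains to prove Lemma~\ref{lem:skew}. The \emph{default answer} to a query $(i,v)$ is $G^i_1(v_\pi)$ if $\tau_i=1$, and is $0$ otherwise. The first query to a box whose true answer is not the default is an \emph{alarm}. An index $j\in[K]$ is \emph{exposed} if it occurs in one of the following lists:
\begin{itemize}
\item $A^i_1$, for a box of type $1$;
\item $A^i_1$ or $A^i_2$, for a box of type $0$ that has an alarm;
\item $A^i_2$ or $A^i_3$, for a box of type $1$ that has an alarm.
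\end{itemize}
Let $b=\lfloor K/L^2\rfloor$. A run is \emph{tame} if it has at most $b$ alarms and at most $K/100$ exposed indices.

\begin{claim}\label{cl:tame}
The ideal run is tame with probability at least $0.99-o(1)$.
\end{claim}

\begin{proof}
Let $N_0$ and $N_1$ be the numbers of alarms at boxes of type $0$ and type $1$. Boxes of type $\bot$ have no alarms.

Fix $i$, and let $n_i$ be the number of queries to box $i$ in the run in which $\tau_i$ is set to $\bot$. That run does not depend on $A^i$. It agrees with the run in which $\tau_i=0$ until the alarm at box $i$. By \eqref{eq:g1}, the probability that box $i$ has type $0$ and an alarm is at most $(3\eps/2)\mu^{-10}\E n_i$. When $\tau_i$ really is $\bot$, the number $n_i$ counts actual queries. Hence $(1-3\eps)\sum_i\E n_i\le q$, and
\[
\E N_0\le3\eps q\mu^{-10}\le K\mu^{-10}.
\]

Next let $H=\lceil\eps^{-5}\rceil$. At most $q/H$ boxes receive more than $H$ queries. For a box $i$ of type $1$, consider the run in which this box always gives the default answer. That run does not depend on $A^i_2$ or $A^i_3$, and it agrees with the true run until the alarm at box $i$. By \eqref{eq:g2}, the alarm comes within the first $H$ queries to the box with probability at most $H\eps^{10}$. Hence
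\[
\E N_1\le q/H+qH\eps^{10}\le K\eps^4.
\]

We have $b+1\ge\max\{1,K/L^2\}\ge K/\mu^2$ and $\eps\le1/\mu$. By Markov's inequality, $N_0+N_1\le b$ with probability $1-o(1)$.

The first kind of list exposes at most $(3\eps/2)qs_1\le1.5\cdot10^{-5}K$ indices in expectation. So it exposes at most $K/200$ with probability at least $0.99$. When $N_0\le b$, the second kind exposes at most $b(s_1+s_2)=O(K/L)=o(K)$ indices. By \eqref{eq:regime}, $s_2+s_3=O(1/\eps)$, so the third kind exposes $O(K\eps^3)=o(K)$ indices in expectation. The claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:skew}]
For each set $\Lambda\subseteq[q]$ of at most $b$ query times, define the \emph{$\Lambda$-replay} as follows. It knows all the boxes and simulates the algorithm. A box becomes \emph{open} when it is queried at a time in $\Lambda$. Queries to open boxes, including the query that opens a box, get their true answers. Queries to other boxes get the default answers. The replay reads an entry $\pi(j)$ only when $j$ occurs in a gate that it must evaluate. It halts rather than read more than $K/100$ entries.

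If the ideal run is tame and $\Lambda$ is its set of alarm times, then the $\Lambda$-replay reproduces that run, reading only exposed entries. By Claim~\ref{cl:tame}, it suffices to show that with probability $1-o(1)$ no replay makes a skewed query to a box of type $0$.

Fix $\Lambda$ and the boxes, and consider the moment at which the replay issues a query $(i,v)$ with $|v|>0.4Kk$. The string $v$ is determined by the entries of $\pi$ read so far. Given these entries, the unread ones are independent and uniform. The sum of $v_{j,\pi(j)}$ over the unread $j$ therefore has expectation at least $|v|/k-K/100\ge0.39K$. By Hoeffding's inequality, the query is skewed with probability at most $e^{-K/400}$.

Suppose that $b\ge1$. Then $L\le\sqrt K$ and $K/(2L^2)\le b\le q$. The number of sets $\Lambda$ is at most
\[
(eq/b)^b\le(2eL^22^L)^b\le4^{Lb}\le4^{K/L}.
\]
Also $q\le K2^{\sqrt K}$. A union bound over all sets $\Lambda$ and all queries gives probability at most
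\[
4^{K/L}\cdot K2^{\sqrt K}\cdot e^{-K/400}=o(1).
\]

Suppose finally that $b=0$. The only replay has $\Lambda=\emptyset$, and it does not depend on which of the boxes labeled $0$ have type $0$. Given everything that it uses, each such box has type $0$ with probability at most $3\eps$. So it makes a skewed query to a box of type $0$ with probability at most $3\eps q\,e^{-K/400}\le Ke^{-K/400}=o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:onesided}}

By Theorem~\ref{thm:lower}, we may assume that $\kappa$ is large and $\eps\le1/10$. In this proof $o(1)$ refers to $\kappa\to\infty$. Keep $K=\lfloor\kappa/2\rfloor$ and $a=k-K$, and let $q=\lfloor K/(100\eps)\rfloor$. Points are now pairs $(\alpha,y)\in\{0,1\}^a\times\{0,1\}^{2K}$. Draw independent uniform addresses $\alpha_1,\dots,\alpha_{2K}$. For $J\subseteq[2K]$ put
\[
f_J(\alpha,y)=(|\alpha|\bmod2)\ \oplus\bigoplus_{j\in J:\ \alpha=\alpha_j}y_j,
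\]
and let $g=f_{[2K]}$. With probability $4\eps$, the distribution $\D$ picks $j\leftarrow[2K]$ and outputs $(\alpha_j,y)$ with $y$ uniform. Otherwise it outputs a uniform point.

With probability $1-o(1)$ the addresses $\alpha_j$ are distinct, and then $g$ is $\eps$-far from all $k$-juntas. Indeed, a junta that omits an address variable has error at least $(1-4\eps)(1/2-2K/2^a)\ge\eps$. A junta that uses all the address variables omits at least $K$ of the $y_j$, and has error at least $4\eps\cdot\frac12\cdot\frac12=\eps$.

Let $J$ be the set of indices $j$ picked while drawing $q$ samples. Since $\E|J|\le0.04K$, we have $|J|\le K$ with probability at least $0.96$. In that case $f_J$ is a $k$-junta, and a one-sided $q$-query tester accepts it on these samples. Given $J$, the run on $f_J$ is independent of the addresses $\alpha_j$ with $j\notin J$. It meets one of them with probability at most $4qK/2^a=o(1)$, and otherwise it coincides with the run on $g$. So the tester accepts $g$ with probability at least $0.96-o(1)$, and cannot be correct. Together with Theorem~\ref{thm:saglam}, this proves the theorem.\qed

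\end{document}
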